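\documentclass[12pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{hyperref}
\usepackage{thm-restate}
\hypersetup{colorlinks,linkcolor=blue,urlcolor=black,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\dd{\hbox{-}}

\title[Finding a non-bisimplicial minimal separator]{Finding a non-bisimplicial minimal separator by guessing four vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
A set of vertices is {\em bisimplicial} if two cliques cover it.
Chudnovsky and Maier recently proved that one can test in polynomial time whether all minimal separators of a graph are bisimplicial.
Their proof builds on algorithms for detecting a $K_{2,3}$ induced minor and for finding a shortest odd hole.
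We give a short proof from first principles that needs neither.
The new algorithm guesses four vertices, computes connected components, and tests bipartiteness, and it runs in time $O(n^7)$.
The same argument also detects $K_{2,3}$ as an induced minor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

All graphs are finite and simple, and $n$ always denotes the number of vertices of the graph $G$.
We do not distinguish a set $X\subseteq V(G)$ from the induced subgraph $G[X]$.
Two disjoint sets of vertices are {\em anticomplete} if no edge joins them.

Given vertices $u$ and $v$, a {\em $u\dd v$ separator} is a set $S$ such that $u$ and $v$ lie in different components of $G\setminus S$.
A set is a {\em minimal separator} if it is an inclusion-minimal $u\dd v$ separator for some $u$ and $v$.
We call a set {\em bisimplicial} if it is the union of two (possibly empty) cliques.

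Milani\v{c}, Penev, Piva\v{c} and Vu\v{s}kovi\'c \cite{MPPV} introduced the class $\mathcal G_k$ of graphs whose minimal separators can each be covered by $k$ cliques.
By a theorem of Dirac \cite{Dirac}, the graphs in $\mathcal G_1$ are the chordal graphs, which are recognizable in linear time \cite{RTL}.
For each $k\ge 3$, recognition is NP-hard \cite{MPPV}.
The case $k=2$ was left open in \cite{MPPV}, and Chudnovsky and Maier \cite[Theorem 1.1]{CM} showed that it is solvable in polynomial time.
We give a simpler proof of their theorem, in the following form.

\begin{restatable}{theorem}{main}
\label{thm:main}
There is an algorithm with running time $O(n^7)$ that, given a graph $G$, either returns a minimal separator of $G$ that is not bisimplicial or determines that $G\in\mathcal G_2$.
\end{restatable}

The algorithm of \cite{CM} begins by excluding a $K_{2,3}$ induced minor, using an algorithm of Dallard, Dumas, Hilaire, Milani\v{c}, Perez and Trotignon \cite{DDHMPT}.
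Its remaining steps rest on five lemmas about a shortest odd antihole in a minimal separator.
They call the shortest odd hole algorithm of Chudnovsky, Scott and Seymour \cite{CSS}, and they guess up to $28$ vertices.
Our proof uses none of these results, and our algorithm guesses four vertices.

Here is the idea.
Among all pairs of anticomplete connected sets $X,Y$ whose common neighborhood $S$ is not bisimplicial, take one with $|X|$ minimum.
If $x\in X$ does not disconnect $X$, then we can move $x$ into $S$, and move into $Y$ the vertices of $S$ whose only neighbor in $X$ is $x$.
This shrinks $X$, so the modified set $S$ must be bisimplicial.
It follows quickly that $X$ is a path, and that deleting the closed neighborhoods of two suitable vertices removes all of $S$ but at most three vertices of $X$.
This is enough to find $S$.

Several ingredients come from \cite{CM}.
The plan of recovering a separator from a component of a guessed set that avoids it is theirs.
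So are the use of vertices with a unique neighbor in a minimal connected set \cite[Lemma 3.3]{CM}, the parity count along an odd cycle \cite[Lemma 3.1]{CM}, and the use of a dominating non-edge \cite[Observation 5.1 and Lemma 5.2]{CM}.
Shifting a separator past a vertex is the basic step in the enumeration of minimal separators by Berry, Bordat and Cogis \cite{BBC}, and similar exchanges between the branch sets of an induced minor are used by Eagling-Vose, Martin, Paulusma and Trotignon \cite{EMPT}.
What we add is to minimize $|X|$ while letting the separator vary, whereas \cite{CM} fixes the separator first.

The proof gives a little more.
By an {\em odd anticycle} we mean a cycle of odd length, not necessarily induced, in the complement of $G$.

\begin{restatable}{corollary}{shortest}
\label{cor:shortest}
Given a graph $G\notin\mathcal G_2$, one can find in time $O(n^8)$ a minimal separator $S$ and an odd anticycle in $S$ that is shortest among the odd anticycles in all minimal separators of $G$.
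\end{restatable}

For graphs with no $K_{2,3}$ induced minor, such an $S$ is what \cite{CM} calls a shortest odd minimal separator.
We also recover the result of \cite{DDHMPT} (see also \cite{BDDHMPT}) that was the first step in \cite{CM}.

\begin{restatable}{corollary}{inducedminor}
\label{cor:induced-minor}
One can decide in time $O(n^8)$ whether $K_{2,3}$ is an induced minor of a given graph $G$.
\end{restatable}

The second problem solved in \cite{CM}, that of separating two given vertices by a set of independence number at most two, is a different one and is not treated here.

\subsection{Outline of the paper}

Section \ref{sec:definitions} fixes notation and recalls two facts about separators.
Section \ref{sec:structure} describes a pair $X,Y$ with $|X|$ minimum, and Section \ref{sec:algorithm} turns this description into the algorithm of Theorem \ref{thm:main}.
The corollaries are proved in Section \ref{sec:corollaries}.

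\section{Definitions}
\label{sec:definitions}

For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.
We put $N[X]=X\cup N(X)$ and $M(X)=V(G)\setminus N[X]$.
Connected sets are non-empty by convention, and the {\em length} of a path or cycle is its number of edges.

A set is bisimplicial exactly when it induces a bipartite subgraph of the complement $G^C$, that is, when it contains no odd anticycle.
A {\em triad} is a set of three pairwise non-adjacent vertices, or equivalently an odd anticycle of length three.
A pair $(X,Y)$ of anticomplete connected sets is {\em bad} if $N(X)\cap N(Y)$ contains an odd anticycle.

The following facts are standard; we include the proofs for completeness.

\begin{lemma}
\label{lem:standard}
Let $G$ be a graph.
\begin{enumerate}
\item For every minimal separator $S$, there are anticomplete connected sets $X,Y$ with $S\subseteq N(X)\cap N(Y)$.
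\item If $X$ is connected and $Y$ is a component of $G\setminus N[X]$, then $N(Y)\subseteq N(X)$ and $N(Y)$ is a minimal separator.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $S$ be an inclusion-minimal $u\dd v$ separator, and let $X$ and $Y$ be the components of $G\setminus S$ containing $u$ and $v$.
For each $s\in S$, some $u\dd v$ path meets $S$ in $s$ alone, so $s$ has neighbors in both $X$ and $Y$.

For (2), a vertex of $N(Y)$ lies in $N[X]$ but not in $X$, so $N(Y)\subseteq N(X)$.
Take $u\in X$ and $v\in Y$.
Then $N(Y)$ is a $u\dd v$ separator.
No proper subset of it is one, because $X\cup Y\cup\{s\}$ is connected for every $s\in N(Y)$.
\end{proof}

\section{The structure of a smallest bad pair}
\label{sec:structure}

In this section $G$ is a graph not in $\mathcal G_2$.
By Lemma \ref{lem:standard}(1), $G$ has a bad pair.
Fix a bad pair $(X,Y)$ with $|X|$ minimum.
Enlarging $Y$ to the component of $G\setminus N[X]$ that contains it keeps the pair bad, so we may assume that $Y$ is such a component.
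Put $S=N(Y)$.
By Lemma \ref{lem:standard}(2) we have $S=N(X)\cap N(Y)$, so we may fix an odd anticycle $A$ in $S$.

Call a vertex $x\in X$ {\em removable} if $X\setminus\{x\}$ is connected.
Let $P(x)$ be the set of vertices of $S$ whose only neighbor in $X$ is $x$.
Note that the sets $P(x)$ are pairwise disjoint.

\begin{lemma}
\label{lem:exchange}
If $x$ is removable, then $P(x)$ meets $A$, and $(S\setminus P(x))\cup\{x\}$ contains no odd anticycle.
\end{lemma}

\begin{proof}
Let $X'=X\setminus\{x\}$.
Every vertex of $S\setminus P(x)$ has a neighbor in $X'$ and a neighbor in $Y$.
The pair $(X',Y)$ is not bad, since $|X'|<|X|$, and so $A$ meets $P(x)$.

Let $Y'=Y\cup P(x)$.
This set is connected because $P(x)\subseteq N(Y)$, and it is anticomplete to $X'$ by the definition of $P(x)$.
The vertex $x$ has a neighbor in $X'$ because $X$ is connected, and a neighbor in $Y'$ because $P(x)\ne\emptyset$.
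Therefore
\[
(S\setminus P(x))\cup\{x\}\subseteq N(X')\cap N(Y').
\]
The pair $(X',Y')$ is not bad either, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:path}
$G[X]$ is a path.
\end{lemma}

\begin{proof}
Assume that $|X|\ge 2$.
Every leaf of a spanning tree of $G[X]$ is removable, so at least two vertices are removable.
Let $P$ be the union of the sets $P(x)$ over all removable $x$.
By Lemma \ref{lem:exchange}, at least two vertices of $A$ lie in $P$.
These vertices cut $A$ into paths of $G^C$, and one of these paths, say $Q$, has odd length.
Its ends $a,b$ are in $P$, and its other vertices are not.

If some removable vertex $x$ is adjacent to neither $a$ nor $b$, then $Q$ avoids $P(x)$, and $x\dd a\dd Q\dd b\dd x$ is an odd anticycle in $(S\setminus P(x))\cup\{x\}$.
This contradicts Lemma \ref{lem:exchange}.
So every removable vertex is adjacent to $a$ or $b$.
As each of $a,b$ has just one neighbor in $X$, at most two vertices are removable.

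Hence $G[X]$ is not a cycle.
It also has no vertex of degree at least three, for three edges at such a vertex would extend to a spanning tree with at least three leaves.
Thus $G[X]$ is a path.
\end{proof}

\begin{lemma}
\label{lem:four-vertices}
There are vertices $x,y,z\in X$ and $a\in V(G)$, not necessarily distinct, such that the set $W=M(\{x,a\})\cup\{x,y,z\}$ contains $X$ and is disjoint from $S$.
\end{lemma}

\begin{proof}
If $X=\{x\}$, then $S\subseteq N(X)$ shows that $y=z=a=x$ will do.
Otherwise, let $x$ and $z$ be the ends of the path $G[X]$, and let $y$ be the neighbor of $x$ on this path.
Both ends are removable, so by Lemma \ref{lem:exchange} we may choose $a\in P(z)$.
The only neighbor of $x$ in $X$ is $y$, and the only neighbor of $a$ in $X$ is $z$.
Hence $X\subseteq W$.

Suppose that $s\in S\cap W$.
Then $s\in M(\{x,a\})$, so $\{x,a,s\}$ is a triad.
Neither $a$ nor $s$ is in $P(x)$, as neither is adjacent to $x$.
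So this triad lies in $(S\setminus P(x))\cup\{x\}$, which contradicts Lemma \ref{lem:exchange}.
\end{proof}

\section{Finding the separator}
\label{sec:algorithm}

We restate the main theorem and prove it.

\main*

\begin{proof}
The algorithm runs through all $4$-tuples $(x,y,z,a)$ of vertices, with repetitions allowed, and performs two steps for each.
\begin{enumerate}
\item Compute the component $C$ of $G[M(\{x,a\})\cup\{x,y,z\}]$ that contains $x$.
\item For every component $D$ of $G\setminus N[C]$, test whether $N(D)$ is bisimplicial.
If it is not, return $N(D)$.
\end{enumerate}
If no set is returned, the algorithm reports that $G\in\mathcal G_2$.

\medskip
{\em Proof of correctness:}
\medskip

There are $n^4$ tuples, and each leads to at most $n$ bipartiteness tests in $G^C$.
Each test takes time $O(n^2)$, as does computing $C$ and the sets $N(D)$.
The total is $O(n^7)$.

By Lemma \ref{lem:standard}(2), every tested set is a minimal separator, so a returned set is a valid answer.
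Now suppose that $G\notin\mathcal G_2$, and let $X,Y,S$ be as in Section \ref{sec:structure}.
It suffices to show that $S$ is one of the sets $N(D)$.

Consider the tuple given by Lemma \ref{lem:four-vertices}.
For this tuple, $C$ contains $X$ and avoids $S=N(Y)$.
Since $C$ is connected and contains $x\notin Y$, it also avoids $Y$.
Thus $Y$ is a connected subset of $G\setminus N[C]$.
Moreover $N(Y)\subseteq N(X)\subseteq N[C]$, so $Y$ is a component of $G\setminus N[C]$.
Taking $D=Y$ gives $N(D)=S$, as required.
\end{proof}

\section{Corollaries of the proof}
\label{sec:corollaries}

\shortest*

\begin{proof}
List all the sets $N(D)$ from Section \ref{sec:algorithm}, without stopping early.
They are minimal separators, and there are at most $n^5$ of them.
For each one, find a shortest odd cycle in the subgraph of $G^C$ that it induces, if there is one; breadth-first search from every vertex does this in time $O(n^3)$.
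Return the shortest cycle found, together with its separator.

\medskip
{\em Proof of correctness:}
\medskip

Let $\ell$ be the least length of an odd anticycle in a minimal separator of $G$.
In the definition of a bad pair and throughout Section \ref{sec:structure}, read ``odd anticycle'' as ``odd anticycle of length at most $\ell$''.
A bad pair still exists by Lemma \ref{lem:standard}(1).
The proofs remain valid, because they construct only two new anticycles and both have length at most $\ell$.
Indeed, in Lemma \ref{lem:path} the path $Q$ has odd length less than $|A|$, so the anticycle through $x$ has length at most $|A|\le\ell$.
In Lemma \ref{lem:four-vertices} the anticycle has length $3\le\ell$.
The last paragraph of Section \ref{sec:algorithm} now shows that the list includes a set containing an odd anticycle of length at most $\ell$.
\end{proof}

\inducedminor*

\begin{proof}
Dallard, Milani\v{c} and \v{S}torgel \cite[Lemma 3.2]{DMS} proved that $K_{2,3}$ is an induced minor of $G$ if and only if some minimal separator of $G$ contains a triad.
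This holds exactly when $G\notin\mathcal G_2$ and the anticycle found by Corollary \ref{cor:shortest} has length three.
\end{proof}

\section{AI Disclosure}

The proofs and the text of this paper were produced by Claude, an AI model.

\end{document}
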